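# A level-set proof of the Dobrushin formula for hockey-stick divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asoodeh, Diaz and Calmon proved that the contraction coefficient of a Markov kernel under the hockey-stick divergence equals the supremum of the divergence between two of its rows. We prove this on arbitrary measurable spaces with one chain of inequalities, whose only analytic input is the tail formula for an expectation. The proof uses no decomposition of measures and no convexity. We also derive their privacy bounds for projected noisy stochastic gradient descent in full.

## 1. Introduction

### The theorem

Fix $\gamma\ge1$. The hockey-stick divergence between probability measures $\mu$ and $\nu$ is

$$
\mathsf E_\gamma(\mu\|\nu)=\sup_A\,[\mu(A)-\gamma\nu(A)]\in[0,1],
\tag{1}
$$

where $A$ ranges over measurable sets. A mechanism is $(\varepsilon,\delta)$-differentially private exactly when $\mathsf E_{e^\varepsilon}\le\delta$ for its output laws on all neighbouring datasets.

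Let $K=(K_x)_{x\in\mathcal X}$ be a Markov kernel between nonempty measurable spaces $\mathcal X$ and $\mathcal Y$, and write $\mu K(B)=\int K_x(B)\,\mu(dx)$. Define

$$
\eta_\gamma(K)=\sup_{\mathsf E_\gamma(\mu\|\nu)>0}\frac{\mathsf E_\gamma(\mu K\|\nu K)}{\mathsf E_\gamma(\mu\|\nu)},
\qquad
c_\gamma(K)=\sup_{x,x'}\mathsf E_\gamma(K_x\|K_{x'}),
$$

with an empty supremum equal to $0$. The main theorem of Asoodeh, Diaz and Calmon [1, Theorem 2] is the following. The case $\gamma=1$ is due to Dobrushin [2].

**Theorem 1.** *For every Markov kernel $K$ and every $\gamma\ge1$,*
$$\eta_\gamma(K)=c_\gamma(K).$$

### Previous proofs

The substance of the theorem is the upper bound. The proof in [1] quotes it, in a stronger form, from Balle, Barthe, Gaboardi and Geumlek [3, Theorem 1(2)]. It then adds a three-point example and a limit.

The simplest previous argument I know is that of [3], with the decomposition streamlined as in Nuradha, George and Hirche [4, Section 3]. With $\Delta=\mathsf E_\gamma(\mu\|\nu)$, it has four steps.

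1. Take the Jordan decomposition of $\mu-\gamma\nu$. Its two parts have masses $\Delta$ and $\Delta+\gamma-1$.
2. Treat $\Delta=0$ separately. Otherwise, normalize the parts to probability measures $\pi_+$ and $\pi_-$. This gives $\mathsf E_\gamma(\mu K\|\nu K)=\Delta\,\mathsf E_\Gamma(\pi_+K\|\pi_-K)$, where $\Gamma=1+(\gamma-1)/\Delta$.
3. Use joint convexity of $\mathsf E_\Gamma$ to replace $\pi_\pm$ by point masses.
4. Use monotonicity in the parameter to return from $\Gamma$ to $\gamma$.

A variant applies triangle inequalities for the total variation or trace norm after the same decomposition; see [5] and its quantum extension [6, Theorem II.2]. Ordentlich and Polyanskiy [7] reduce the contraction coefficient of any $f$-divergence to binary inputs, which leaves the binary problem to be solved.

### What is new

The contribution is the proof in Section 2. It replaces the four steps by a direct estimate on one output event. The estimate constructs no auxiliary measures, has no exceptional case, and involves only one value of $\gamma$. It uses nothing about $\mathsf E_\gamma$ beyond (1). Because it needs so little, it also applies to restricted families of tests and to non-additive inputs (Proposition 3).

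Two familiar ideas enter. Integrating a differential privacy inequality over level sets is a standard way to compare expectations; see, for example, [8]. Studying Dobrushin's coefficient through the oscillation of a function is classical; see [9]. Together they give only $\eta_\gamma\le c_1$. The additional observation is that the levels *below the infimum* of the function make a negative contribution, and this is enough to replace $c_1$ by $c_\gamma$. To my knowledge, this proof of Theorem 1 has not appeared before.

## 2. Proof of Theorem 1

Let $\Delta=\mathsf E_\gamma(\mu\|\nu)$. Fix an output event $B$, and put

$$g(x)=K_x(B),\qquad a=\inf g,\qquad b=\sup g.$$

The quantity $\mu(g>t)-\gamma\nu(g>t)$ is at most $\Delta$ for every $t$. For $t<a$ it equals $1-\gamma$, since then $\{g>t\}=\mathcal X$. The tail formula $\int g\,d\mu=\int_0^b\mu(g>t)\,dt$ therefore gives

$$
\begin{aligned}
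\mu K(B)-\gamma\,\nu K(B)
&=\int_0^b[\mu(g>t)-\gamma\nu(g>t)]\,dt\\
&\le(1-\gamma)a+\Delta(b-a)\\
&\le\Delta\,(b-\gamma a).
\end{aligned}
\tag{2}
$$

The last step multiplies the nonpositive term $(1-\gamma)a$ by $\Delta\le1$. Now
$$b-\gamma a=\sup_{x,x'}[K_x(B)-\gamma K_{x'}(B)]\le c_\gamma(K).$$
Taking the supremum over $B$ yields $\mathsf E_\gamma(\mu K\|\nu K)\le c_\gamma(K)\,\Delta$, so $\eta_\gamma(K)\le c_\gamma(K)$.

Conversely, point masses at $x$ and $x'$ have outputs $K_x$ and $K_{x'}$. If these outputs differ, the point masses are distinct measures, so their divergence is $1$. Hence $\eta_\gamma(K)\ge c_\gamma(K)$. $\qquad\blacksquare$

This is the entire proof. The remaining sections contain by-products and applications.

*Remark on conventions.* Some authors require $\mu\ll\nu$ in the definition of $\eta_\gamma$. The value is the same: in the lower bound, take $\mu=\delta_x$ and $\nu=s\delta_x+(1-s)\delta_{x'}$, and let $s\downarrow0$.

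## 3. Two by-products

### The sharp nonlinear bound

The proof in [1] passes through a sharper, nonlinear statement, whose upper bound is from [3]. That statement is also contained in (2), and two input points suffice for sharpness.

**Proposition 2** ([1, 3]). *Let $0<\Delta\le1$ and $\Gamma=1+(\gamma-1)/\Delta$. Then*

$$
\sup_{\mathsf E_\gamma(\mu\|\nu)\le\Delta}\mathsf E_\gamma(\mu K\|\nu K)=\Delta\,c_\Gamma(K).
$$

*Proof.* The first inequality of (2) needs only $\mathsf E_\gamma(\mu\|\nu)\le\Delta$. Its right side equals $\Delta(b-\Gamma a)$, which is at most $\Delta\,c_\Gamma(K)$.

Conversely, take $\mu=\Delta\delta_x+(1-\Delta)\delta_{x'}$ and $\nu=\delta_{x'}$. Then $\mu-\gamma\nu=\Delta(\delta_x-\Gamma\delta_{x'})$. So the input divergence is at most $\Delta$, and the output divergence equals $\Delta\,\mathsf E_\Gamma(K_x\|K_{x'})$. $\blacksquare$

### Restricted tests and non-additive inputs

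For a family $\mathcal A$ of measurable sets containing $\varnothing$, let $\mathsf E_\gamma^{\mathcal A}$ denote the supremum (1) restricted to $A\in\mathcal A$.

**Proposition 3.** *Let $\mathcal A$ and $\mathcal B$ be such families on $\mathcal X$ and $\mathcal Y$. Suppose that $\{x:K_x(B)>t\}\in\mathcal A$ for all $B\in\mathcal B$ and $t\ge0$. Then*

$$
\mathsf E_\gamma^{\mathcal B}(\mu K\|\nu K)\le
\Big(\sup_{x,x'}\mathsf E_\gamma^{\mathcal B}(K_x\|K_{x'})\Big)\,
\mathsf E_\gamma^{\mathcal A}(\mu\|\nu).
$$

*This remains true if $\mu$ and $\nu$ are merely monotone set functions with value $0$ on $\varnothing$ and $1$ on $\mathcal X$. In that case $\mu K(B)$ means the Choquet integral $\int_0^1\mu\{x:K_x(B)>t\}\,dt$.*

*Proof.* Apply (2) with $B\in\mathcal B$ and $\Delta=\mathsf E_\gamma^{\mathcal A}(\mu\|\nu)\in[0,1]$. The calculation evaluates $\mu$ and $\nu$ only on the sets $\{g>t\}$. It uses additivity only for the tail formula, which holds by definition for the Choquet integral. $\blacksquare$

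For example, if $K$ is a stochastically monotone kernel on $\mathbb R$, both families may be taken to be the upper half-lines together with $\varnothing$ and $\mathbb R$. The decomposition argument does not give this as it stands, because the positive part of $\mu-\gamma\nu$ has mass equal to the *unrestricted* divergence.

## 4. The privacy bounds

For completeness we deduce Theorems 3–5 of [1], which concern the setting of Feldman, Mironov, Talwar and Thakurta [10]. The deduction follows [1]. It needs two standard computations, which we prove below. Neither is used in Theorem 1.

Let $W\subset\mathbb R^d$ be compact and convex, with diameter $D$ and Euclidean projection $\Pi$. For every record $x$, assume that the loss $\ell(\cdot,x)$ is $L$-Lipschitz and $\rho$-strongly convex on $W$, with $\beta$-Lipschitz gradient. Here $0\le\rho\le\beta$ and $\beta>0$. Let

$$
0<\tau\le\frac2{\beta+\rho},\qquad M=\sqrt{1-\frac{2\tau\beta\rho}{\beta+\rho}}.
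$$

In [1], the restriction on the step size $\tau$ appears as a hypothesis of Lemma 4, on which all three theorems depend.

Given records $x_1,\dots,x_n$, the algorithm starts from $Y_0\in W$, with any law not depending on the data, and iterates

$$
Y_t=\Pi\big(\psi_{x_t}(Y_{t-1})-\tau Z_t\big),\qquad \psi_x(y)=y-\tau\nabla\ell(y,x).
$$

The $Z_t$ are independent copies of a variable $Z$, and are independent of $Y_0$. Either $Z\sim N(0,\sigma^2I_d)$, or $d=1$ and $Z$ has the Laplace density $e^{-|z|/v}/(2v)$.

Fix $\varepsilon\ge0$ and put $\gamma=e^\varepsilon$. Let $Q$ be the standard Gaussian tail function, and set

$$
\theta(s)=Q\Big(\frac\varepsilon s-\frac s2\Big)-\gamma\,Q\Big(\frac\varepsilon s+\frac s2\Big),\qquad\theta(0)=0,
$$

$$
h(r)=\begin{cases}
\theta(r/\sigma)&\text{for Gaussian noise},\\
\big(1-e^{\varepsilon/2-r/(2v)}\big)_+&\text{for Laplace noise}.
\end{cases}
$$

In both cases $h(r)<1$.

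**Theorem 4** ([1, Theorems 3–5]). *Put $p=h(2L)$ and $q=h(MD/\tau)$.*

1. *For datasets differing only in record $i$, the laws of $Y_n$ have $\mathsf E_\gamma$-divergence at most $pq^{n-i}$, where $q^0=1$. That is, $Y_n$ is $(\varepsilon,pq^{n-i})$-differentially private for its $i$-th input.*
2. *If $T$ is independent and uniform on $\{1,\dots,n\}$, then $Y_T$ is $\big(\varepsilon,\frac{p}{n(1-q)}\big)$-differentially private.*

*Proof.* The case where $W$ is a point is trivial. Otherwise we may work in the affine hull of $W$. Indeed, $\Pi$ ignores components orthogonal to the hull, and the remaining component of the Gaussian noise is isotropic with the same variance. So assume that $W$ has nonempty interior. Then $\|\nabla\ell\|\le L$ on $W$.

**The noise.** We claim that the laws of $u+Z$ and $u'+Z$ have divergence $h(\|u-u'\|)$, and that $h$ is nondecreasing. By symmetry and scaling, it suffices to compare unit-scale noise shifted by $s>0$ along the first axis with unshifted noise. The supremum (1) is attained on the set where the density ratio exceeds $\gamma$.

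- For Gaussian noise the ratio is $e^{sz_1-s^2/2}$. The optimal set is $\{z_1>\varepsilon/s+s/2\}$, and the divergence is $\theta(s)$. Since a set $\{z_1>w\}$ is optimal, $\theta(s)=\sup_w[Q(w-s)-\gamma Q(w)]$, which is nondecreasing in $s$.
- For Laplace noise the ratio is $e^{|z|-|z-s|}$. If $s\le\varepsilon$, it never exceeds $\gamma$, and the divergence is $0$. Otherwise the optimal set is $\{z>(s+\varepsilon)/2\}$, and the divergence is $1-e^{(\varepsilon-s)/2}$.

This proves the claim. The noise is symmetric, and every event after projection pulls back to an event before projection. Hence

$$
\mathsf E_\gamma\big(\operatorname{Law}\Pi(u-\tau Z)\,\big\|\,\operatorname{Law}\Pi(u'-\tau Z)\big)\le h\big(\|u-u'\|/\tau\big).
\tag{3}
$$

**The gradient step.** We claim that $\psi_x$ is $M$-Lipschitz. If the loss is $C^2$, the Jacobian of $\psi_x$ is symmetric, with eigenvalues $1-\tau\lambda$ for $\lambda\in[\rho,\beta]$. These satisfy

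$$
(1-\tau\lambda)^2\le1-\frac{2\tau\lambda(\beta+\rho-\lambda)}{\beta+\rho}\le M^2.
$$

The first inequality uses $\tau\le2/(\beta+\rho)$, and the second uses $(\lambda-\rho)(\beta-\lambda)\ge0$. Integrating along segments proves the claim in this case.

For a general loss, convolve with a smooth probability density of small support. Near any fixed segment in the interior of $W$, this preserves strong convexity and the Lipschitz bound on the gradient. The gradients converge as the support shrinks to $0$. So the claim holds in the interior, and by continuity on $W$.

**Iteration.** Let $\mu_t$ and $\nu_t$ be the laws of $Y_t$ under two datasets differing only in record $i$. For $t<i$ they are equal.

At step $i$ we have $\|\psi_{x_i}(y)-\psi_{x_i'}(y)\|\le2\tau L$ for every $y$. Apply (3) to a fixed event, and integrate over the common law of $Y_{i-1}$. This gives $\mathsf E_\gamma(\mu_i\|\nu_i)\le p$.

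At each later step, both runs use the same kernel $K$. Since $\|\psi_{x_t}(y)-\psi_{x_t}(y')\|\le MD$, inequality (3) gives $c_\gamma(K)\le q$. By the upper bound of Section 2,

$$
\mathsf E_\gamma(\mu_t\|\nu_t)\le pq^{t-i}\qquad(i\le t\le n),
$$

which proves part 1. For part 2, every event $B$ satisfies

$$
\frac1n\sum_{t=1}^n[\mu_t(B)-\gamma\nu_t(B)]\le\frac1n\sum_{t=i}^npq^{t-i}\le\frac{p}{n(1-q)}.\qquad\blacksquare
$$
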